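\documentclass[11pt, oneside, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\Cn}{\mathbb C^n}
\newcommand{\R}{\mathbb R}
\newcommand{\Le}{\mathbb L}
\newcommand{\Om}{\Omega}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
On a convex polygon, the Laplace transforms of Hardy functions form a weighted Bergman space of entire functions (Levin), and the Hardy space has a Riesz basis of exponentials (Levin--Lyubarskii). We establish the counterparts of both theorems in $\Cn$, for Hardy spaces defined by the boundary Monge--Amp\`ere measure. First, the Paley--Wiener theorem of Lutsenko--Yulmukhametov holds, with the same formula for the weight, on every convex polytope. Second, a weighted Bergman description holds on every bounded intersection of finitely many cylinders over arbitrary planar convex domains, and the Leray transform of such a domain is $L^p$-bounded for $1<p<\infty$. No smoothness or transversality is assumed. Third, we construct a Riesz basis of exponentials whenever the polytope is a Minkowski sum of polygons lying in complex lines. Such sums are the only polytopes with a basis of Levin--Lyubarskii type in $\C^2$, and the only ones in general position in $\Cn$.
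\end{abstract}

\title{The Laplace and Leray transforms on convex polyhedra in $\Cn$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Two questions are traditionally asked about a Hilbert space of functions spanned by exponentials. Which entire functions are the Laplace transforms of its bounded functionals? Can one select a basis from among the exponentials? For $L^2$ of an interval, the answers are the Paley--Wiener theorem and Fourier series. We study both questions for Hardy spaces on convex domains in $\Cn$ with corners.

\subsection{Laplace transforms of Hardy functions}
Let $\Om\subset\Cn$ be a bounded convex domain containing $0$. Write $m_\Om$ for its Minkowski functional and $H_\Om(z)=\sup_{\zeta\in\Om}\re\pr z\zeta$ for its support function, where $\pr z\zeta=\sum z_j\zeta_j$. The \emph{boundary Monge--Amp\`ere measure} $\mu_\Om$ of Demailly \cite{De} is the restriction of $(dd^c\max\{m_\Om,1\})^n$ to $b\Om$. The Hardy space $\HH^p(\Om)$ is the closure of the holomorphic polynomials in $L^p(\mu_\Om)$. With $e_z(\zeta)=e^{\pr z\zeta}$, set
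\[
\LL f(z)=\int_{b\Om}\overline f\,e_z\,d\mu_\Om,\qquad
\omega_\Om(z)=\|e_z\|_{L^2(\mu_\Om)}^{-2}\,(dd^cH_\Om)^n(z).
\]
For a measure $\omega$ on $\Cn$, let $A^2(\omega)$ be the space of entire functions \emph{of exponential type} in $L^2(\omega)$. Some growth restriction is needed when $\omega$ is singular, as the function $e^{-z^4}$ shows for a square with sides parallel to the axes.

In the plane, $\mu_\Om$ is comparable to arc length, and the range of $\LL$ is known for every convex domain \cite{LY}.

\begin{theorem}[Lutsenko--Yulmukhametov]\label{th:LY}
If $n=1$, then $\LL$ is a (conjugate-linear) normed space isomorphism of $\HH^2(\Om)$ onto $A^2(\omega_\Om)$.
\end{theorem}

The case of polygons is due to Levin \cite[Appendix I]{Le}. In higher dimensions, Lindholm \cite{Li} treated strongly convex domains. Chatterjee \cite{Ch24} treated a class of $\mathcal C^1$-smooth, strictly convex Reinhardt domains in $\C^2$, and showed that the statement fails for $\{|\zeta_1|+|\zeta_2|<1\}$; see \cite{Ch25} for Bergman spaces. The following problem is raised in \cite{Ch24}.

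\begin{question}
In the absence of strong convexity, is $\LL(\HH^2(\Om))$ still a weighted Bergman space?
\end{question}

The positive results above exclude corners and flat faces when $n\ge2$, and we have not found a several-variable form of Levin's theorem in the literature. Our first result provides one. A \emph{polytope} is a bounded intersection of finitely many open real half-spaces.

\begin{theorem}\label{th:polytope}
Let $\Om\subset\Cn$ be a polytope. For an entire function $F$, the following are equivalent.
\begin{enumerate}
\item[(i)] $F=\LL f$ for some $f\in\HH^2(\Om)$.
\item[(ii)] $F\in A^2(\omega_\Om)$.
\item[(iii)] $\sup_M\int_M|F|^2e^{-2H_\Om}\,|dz_1\wedge\dots\wedge dz_n|<\infty$, where $M$ runs over all real affine $n$-planes in $\Cn$.
\end{enumerate}
The quantities $\|f\|^2$, $\|F\|^2_{L^2(\omega_\Om)}$ and the supremum in \emph{(iii)} are comparable.
\end{theorem}

Here $\mu_\Om$ and $\omega_\Om$ are both carried by sets of real dimension $n$. The faces may also be curved. We call
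\begin{equation}\label{eq:polyhedron}
\Om=\{\zeta\in\Cn:\ell_j(\zeta)\in D_j,\ j=1,\dots,m\}
\end{equation}
a \emph{convex linear polyhedron} if the $\ell_j$ are nonzero complex linear forms spanning the dual of $\Cn$, and the $D_j\subset\C$ are arbitrary bounded convex domains containing $0$. This class contains all polytopes and all bounded planar convex domains, and it is closed under products and finite intersections. Let $\mathcal I$ be the family of $n$-element sets $I$ such that $(\ell_i)_{i\in I}$ is linearly independent. Each $I\in\mathcal I$ gives a polycylinder containing $\Om$,
\[
\Om_I=\{\ell_i\in D_i,\ i\in I\},\quad\text{with distinguished boundary}\quad T_I=\{\ell_i\in bD_i,\ i\in I\}.
\]

\begin{theorem}\label{th:main}
For every convex linear polyhedron $\Om\subset\Cn$, the Laplace transform is a normed space isomorphism of $\HH^2(\Om)$ onto $A^2\big(\sum_{I\in\mathcal I}\omega_{\Om_I}\big)$.
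\end{theorem}

The weight is explicit: in the coordinates $z=\sum_{i\in I}z_i\ell_i$, the measure $\omega_{\Om_I}$ is $n!$ times the product of the planar measures $\omega_{D_i}$.

\subsection{Boundedness of the Leray transform}
Theorem~\ref{th:main} rests on an estimate for the Leray integral $\Le$. On a nonsmooth convex domain, $\Le$ is obtained by integrating the usual Leray kernel over all supporting hyperplanes; see \eqref{eq:leray}. For $n=1$ it is the Cauchy integral, which is $L^p$-bounded by \cite{CMM}. For $n\geq2$, boundedness is known on strongly $\C$-linearly convex $\mathcal C^{1,1}$ domains \cite{LS} and, in $L^2$, on certain Reinhardt domains \cite{BL,Ch24}. When the faces of \eqref{eq:polyhedron} are smooth and transversal, $\Le$ is the classical Bergman--Weil integral. Hardy spaces on nondegenerate analytic polyhedra are studied in \cite{AAC}. In the next theorem, the faces may be tangent along arbitrary sets.

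\begin{theorem}\label{th:leray}
Let $\Om$ be a convex linear polyhedron and $1<p<\infty$. For $f\in L^p(\mu_\Om)$, the functions $(\Le f)(r\,\cdot)$ converge in $L^p(\mu_\Om)$ as $r\uparrow1$. The limit defines a bounded projection $\Le_b$ of $L^p(\mu_\Om)$ onto $\HH^p(\Om)$. Moreover,
\[
\HH^p(\Om)=\sum_{I\in\mathcal I}\HH^p(\Om_I)\big|_\Om .
\]
\end{theorem}

\subsection{Bases of exponentials}
By an \emph{exponential basis} of $\HH^2(\Om)$ we mean a Riesz basis of the form $\{e^{-H_\Om(\gamma)}e_\gamma\}_{\gamma\in\Gamma}$, where $\Gamma\subset\Cn$. Levin and Lyubarskii \cite{LL} constructed such a basis for every convex polygon. Below, a \emph{polygon} is a compact convex polygon in $\C$ or a nondegenerate segment.

\begin{theorem}\label{th:basis}
Let $\Om\subset\Cn$ be a polytope such that
\begin{equation}\label{eq:sum}
\overline\Om=Q_1v_1+\dots+Q_mv_m
\end{equation}
for some polygons $Q_j\subset\C$ and vectors $v_j\in\Cn$. Then $\HH^2(\Om)$ has an exponential basis.
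\end{theorem}

This covers every zonotope in $\R^{2n}=\Cn$, and for $n=1$ it is the Levin--Lyubarskii theorem. For $L^2$ spaces of zonotopes in $\R^n$, bases were constructed by Debernardi--Lev \cite{DL}, following work of Lyubarskii--Rashkovskii \cite{LR} and of Walnut.

\subsection{A negative result}
In contrast with the planar case, a hypothesis such as \eqref{eq:sum} is necessary. Call a face of a polytope \emph{essential} if it has real dimension $n$ and is totally real, that is, parallel to no complex line. The polytope is \emph{in general position} if all its $n$-dimensional faces are essential.

\begin{theorem}\label{th:negative}
Let $\Om\subset\Cn$ be a polytope, $n\ge2$. If $\HH^2(\Om)$ has an exponential basis, then every essential face is centrally symmetric. If $n=2$, or if $\Om$ is in general position, then $\HH^2(\Om)$ has an exponential basis if and only if \eqref{eq:sum} holds.
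\end{theorem}

For instance, no simplicial polytope has an exponential basis when $n\geq2$. The closest earlier results concern real frequencies in $L^2(K)$, $K\subset\R^n$. Wan \cite{Wa} and Ortega-Cerd\`a \cite{OC} excluded triangles and discs, and it is shown in \cite{Cyl} that a convex body with such a basis is a centrally symmetric polytope with centrally symmetric facets. Our problem leads to complex frequencies, so we prove the required statement in Section~\ref{se:negative}. The idea of moving the set slightly across one facet appears in \cite{OC}.

\subsection{Remarks on the scope of the results}
All constants depend on $\Om$, so the theorems do not pass to general convex domains by approximation. For curved polyhedra, we do not know whether the measure in Theorem~\ref{th:main} can always be replaced by $\omega_\Om$. Theorem~\ref{th:negative} concerns bases with the normalization $e^{-H_\Om(\gamma)}$, and it leaves open the necessity of \eqref{eq:sum} for polytopes in special position when $n\ge3$.

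\subsection{Organization of the paper}
Section~\ref{se:prelim} computes the relevant measures, and Section~\ref{se:tools} contains the embedding estimates. Theorem~\ref{th:leray} is proved in Section~\ref{se:leray}, and Theorems~\ref{th:polytope} and~\ref{th:main} in Section~\ref{se:PW}. The last two sections contain the proofs of Theorems~\ref{th:basis} and~\ref{th:negative}.

\section{Preliminaries}\label{se:prelim}

\subsection{Notation}
\begin{enumerate}
\item $d^c=\frac{i}{2\pi}(\overline\partial-\partial)$, and $|dz|=|dz_1\wedge\dots\wedge dz_n|$.
\item Linear forms are identified with vectors through $\pr\cdot\cdot$.
\item $H_K$ is the support function of a bounded convex set $K$.
\item $\sigma_K$ is Lebesgue measure on a convex set $K$, taken in its affine span.
\item $a\lesssim b$ means $a\le Cb$, and $a\approx b$ means $a\lesssim b\lesssim a$.
\item A set is \emph{$\delta$-separated} if its points are at mutual distance at least $\delta$.
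\end{enumerate}
An entire function $F$ belongs to $\LL(\HH^2(\Om))$ exactly when $F(z)=T(e_z)$ for some bounded functional $T$ on $\HH^2(\Om)$. In that case $\|T\|=\|\LL^{-1}F\|$.

\subsection{The Leray measure of a convex domain}
We use the normal cycle of $\Om$, in the sense of \cite{Za}. Let
\[
\mathcal N_\Om=\{(\zeta,w):\zeta\in b\Om,\ \re\pr w\zeta=H_\Om(w)=1\},\qquad \alpha=\frac1{2\pi i}\sum_j w_j\,d\zeta_j .
\]
Let $\pi$ be the nearest point map onto $\overline\Om$. Then $\mathcal N_\Om$ has the following bi-Lipschitz parametrization by a large sphere: $u$ is sent to $(\pi(u),w)$, where $w$ is the appropriate positive multiple of $\overline{u-\pi(u)}$. Thus $\alpha\wedge(d\alpha)^{n-1}$ defines a measure $\lambda_\Om$ on $\mathcal N_\Om$. If $\Om_k\to\Om$ in the Hausdorff metric, the parametrizations converge uniformly with bounded Lipschitz constants. By the weak continuity of Jacobian minors,
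\begin{equation}\label{eq:weak}
\lambda_{\Om_k}\to\lambda_\Om\quad\text{weakly.}
\end{equation}
For smooth, strongly convex $\Om$ we have $w=2\,\partial m_\Om/\partial\zeta$, and $\lambda_\Om$ is the Leray--Levi measure $d^cm_\Om\wedge(dd^cm_\Om)^{n-1}$. For general $\Om$, define the Leray integral by
\begin{equation}\label{eq:leray}
\Le f(x)=\int_{\mathcal N_\Om}\frac{f(\zeta)}{\pr w{\zeta-x}^n}\,d\lambda_\Om(\zeta,w),\qquad x\in\Om .
\end{equation}

\begin{lemma}\label{le:measure}
The measure $\lambda_\Om$ is positive, and the following hold.
\begin{enumerate}
\item[(a)] The image of $\lambda_\Om$ under $(\zeta,w)\mapsto\zeta$ is $\mu_\Om$.
\item[(b)] The image of $nt^{n-1}dt\,d\lambda_\Om$, $t>0$, under $(t,\zeta,w)\mapsto tw$ is $(dd^cH_\Om)^n$.
\item[(c)] $\Le f=f$ for every holomorphic polynomial $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For smooth, strongly convex domains these facts are standard: see \cite{De} for (a) and \cite{Be,Li} for (b), while (c) is Leray's formula. They pass to the limit by \eqref{eq:weak} and the continuity of $(dd^c\,\cdot)^n$ under locally uniform convergence \cite{BT}. In (a), one uses
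\[
\mu_\Om=(dd^c\max\{m_\Om,1\})^n-\one_{\{m_\Om>1\}}(dd^cm_\Om)^n,
\]
together with the fact that the homogeneous measure $(dd^cm_\Om)^n$ does not charge $b\Om$.
\end{proof}

\subsection{Polytopes}
Let $\Om$ be a polytope. For a proper face $E$, put
\[
N(E)=\{z:\re\pr z\zeta=H_\Om(z)\text{ for all }\zeta\in E\},\qquad E^*=N(E)\cap\{H_\Om=1\}.
\]
Then $\mathcal N_\Om$ is the union of the sets $E\times E^*$, and $\dim E+\dim E^*=2n-1$. The form $\alpha\wedge(d\alpha)^{n-1}$ is a constant multiple of
\[
d\zeta_1\wedge\dots\wedge d\zeta_n\wedge\sum_j(-1)^{j-1}w_j\bigwedge_{k\ne j}dw_k,
\]
so only essential faces contribute to $\lambda_\Om$. In suitable dual coordinates, an essential face is parallel to $\R^n$ and its normal cone spans $i\R^n$. It follows that, with constants $c_E>0$,
\begin{equation}\label{eq:fan}
t^{n-1}dt\,d\lambda_\Om(\zeta,w)=\sum_{E\text{ essential}}c_E\,d\sigma_E(\zeta)\,d\sigma_{N(E)}(z),\qquad z=tw .
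\end{equation}
In particular, $\mu_\Om$ is a positive combination of these $\sigma_E$, and $(dd^cH_\Om)^n$ is a positive combination of the $\sigma_{N(E)}$. The latter fact goes back to Kazarnovskii \cite{Ka}. For $z\in N(E)$ we get $\|e_z\|\approx e^{H_\Om(z)}$, and hence
\begin{equation}\label{eq:norm}
\|F\|_{L^2(\omega_\Om)}^2\approx\sum_{E\text{ essential}}\int_{N(E)}|F|^2e^{-2H_\Om}\,d\sigma_{N(E)} .
\end{equation}

\subsection{Linear polyhedra}
For a planar convex domain $D$, we have $\lambda_D=(2\pi)^{-1}|w|\,|d\zeta|$, and $w$ is determined by $\zeta$ outside a countable set. Given \eqref{eq:polyhedron} and $I\in\mathcal I$, use $(\ell_i)_{i\in I}$ as coordinates. Let $\mu_I=\prod_{i\in I}\mu_{D_i}$, and let $\mathcal C_I$ be the $n$-fold Cauchy integral over $T_I$.

\begin{proposition}\label{pr:weil}
There are Borel functions $\theta_I:T_I\to[0,1]$, vanishing off $\overline\Om$, such that
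\[
\mu_\Om=\sum_{I\in\mathcal I}\theta_I\mu_I,\qquad \Le f=\sum_{I\in\mathcal I}\mathcal C_I(\theta_If)\quad\text{on $\Om$, for all }f\in L^1(\mu_\Om).
\]
Moreover, $\mu_{\Om_I}=\mu_I$ and $\omega_{\Om_I}=n!\prod_{i\in I}\omega_{D_i}$.
\end{proposition}

\begin{proof}
Let $\beta$ be normalized Lebesgue measure on the simplex $\{t_i\ge0,\ \sum_{i\in I}t_i=1\}$. Let $\lambda_I$ be the image of $\prod_{i\in I}\lambda_{D_i}\times\beta$ under
\[
\big((\zeta_i,w_i)_{i\in I},t\big)\mapsto\Big(\zeta,\ \sum_{i\in I}t_iw_i\ell_i\Big),\qquad\text{where }\ell_i(\zeta)=\zeta_i .
\]
Its $\zeta$-marginal is $\mu_I$. Since $\int(\sum t_ia_i)^{-n}d\beta=\prod a_i^{-1}$ when all $\re a_i>0$, replacing $\lambda_\Om$ by $\lambda_I$ in \eqref{eq:leray} produces $\mathcal C_If$. It therefore suffices to prove
\begin{equation}\label{eq:decomp}
\lambda_\Om=\sum_I\theta_I(\zeta)\lambda_I .
\end{equation}

Suppose first that the $D_j$ are polygonal, so that $\Om$ is cut out by real hyperplanes $\{\re w\ell_j=1\}$, one for each side. Suppose also that any of these hyperplanes with a common point have $\R$-independent normals. Then an $n$-dimensional face $E$ lies on exactly $n$ of them, and it is essential precisely when the corresponding indices form a set $I\in\mathcal I$. In that case $E^*$ is the simplex with vertices $w_i\ell_i$, $i\in I$. Writing $w_i\ell_i(\zeta)=1+\sqrt{-1}\,y_i$ on $E$, we have $\alpha=(2\pi)^{-1}\sum t_i\,dy_i$. Hence
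\[
\lambda_\Om=(2\pi)^{-n}dy\,d\beta=\lambda_I\quad\text{on }E\times E^*.
\]
Up to a null set, the faces belonging to $I$ make up $T_I\cap\overline\Om$. Thus \eqref{eq:decomp} holds with $\theta_I=\one_{\overline\Om}$.

In general, choose polygonal domains $D_j^k\to D_j$. Small generic parallel displacements of their sides ensure the independence assumed above. The resulting polytopes $\Om^k$ converge to $\Om$. Along a subsequence, each of the measures $\one_{\overline{\Om^k}}(\zeta)\prod_{i\in I}\lambda_{D_i^k}$ converges weakly. By \eqref{eq:weak}, the limit is dominated by $\prod_{i\in I}\lambda_{D_i}$, and it is carried by $\{\zeta\in\overline\Om\}$. Since $w_i$ is almost everywhere a function of $\zeta_i$, the limit has the form $\theta_I(\zeta)\prod\lambda_{D_i}$. Another application of \eqref{eq:weak} gives \eqref{eq:decomp}.

When $m=n$, this argument gives $\lambda_{\Om_I}=\lambda_I$. The last assertions then follow from Lemma~\ref{le:measure}.
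\end{proof}

\section{Some technical tools}\label{se:tools}

The two embedding estimates below have the same source. A totally real $n$-dimensional set can be projected, one coordinate at a time and in nontangential directions, into a distinguished boundary without being collapsed.

\subsection{A Carleson embedding}

\begin{lemma}\label{le:carleson}
Let $I,J\in\mathcal I$ and $1<p<\infty$. For holomorphic polynomials $f$,
\[
\int_{T_J\cap\overline{\Om_I}}|f|^p\,d\mu_J\lesssim\int_{T_I}|f|^p\,d\mu_I .
\]
\end{lemma}

\begin{proof}
Choose coordinates in which $\Om_I=D_1\times\dots\times D_n$. For $a\in\Om_I$ and $\zeta\in T_I$, let $M_af(\zeta)$ be the maximum of $|f|$ on the product of the segments $[a_i,\zeta_i]$. These segments are nontangential, by convexity. The function $|f|^{p/2}$ is majorized by the iterated Poisson integral of its values on $T_I$. On a Lipschitz domain, the nontangential maximal Poisson operator is bounded on $L^2$ of arc length \cite{Da}. Applying this in each variable gives
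\begin{equation}\label{eq:max}
\|M_af\|_{L^p(\mu_I)}\le C_a\|f\|_{L^p(\mu_I)} .
\end{equation}

Fix $q\in T_J\cap\overline{\Om_I}$. Parametrize each $bD_j$, $j\in J$, by arc length on either side of $\ell_j(q)$. This covers a neighborhood of $q$ in $T_J$ by $2^n$ Lipschitz patches $\Phi:[0,\delta]^n\to T_J$ with $\Phi(0)=q$. The tangent of a convex curve has one-sided limits. So, on each patch, the almost everywhere defined derivative $\Phi'(s)$ tends to a matrix $B\in GL_n(\C)$ as $s\to0$.

The polynomial $\det\big(\im(c_iB_{ij})\big)$ in $(c,\overline c)$ is nonzero, because the coefficient of $c_1\cdots c_n$ is a nonzero multiple of $\det B$. We can therefore choose $a\in\Om_I$, with all $a_i\ne q_i$, so that it does not vanish at $c_i=(q_i-a_i)^{-1}$. The derivative of
\[
s\mapsto\big(\arg(\Phi_i(s)-a_i)\big)_{i=1}^n
\]
then tends to an invertible matrix, so this map is bi-Lipschitz for small $\delta$. Now $\arg(\,\cdot-a_i)$ is a bi-Lipschitz parameter on $bD_i$. Hence the coordinatewise radial projection $\rho$ with center $a$ maps the patch into $T_I$ in a bi-Lipschitz way. On the part of the patch lying in $\overline{\Om_I}$, we have $|f|\le(M_af)\circ\rho$. The lemma follows from \eqref{eq:max} and compactness.
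\end{proof}

\subsection{Inequalities of Plancherel--P\'olya type}
For a Lipschitz function $\psi$ on $\Cn$, let $B_\psi$ be the space of entire functions with
\[
\|F\|_\psi^2=\sup_M\int_M|F|^2e^{-2\psi}\,|dz|<\infty,
\]
where $M$ runs over the real affine $n$-planes.

\begin{lemma}\label{le:PP}
Let $E\subset\Cn$ be a compact convex polytope of dimension $n$ that is totally real. For $g\in L^2(\sigma_E)$, the function $F(z)=\int_Eg\,e_z\,d\sigma_E$ satisfies $\|F\|_{H_E}\le C_E\|g\|$.
\end{lemma}

\begin{proof}
By triangulating, we may assume that $E$ is a simplex. Split $M$ according to the vertex at which $\re\pr z\cdot$ is largest. After translating $E$ and making a complex linear change of variables, this vertex is $0$ and $E$ is the standard simplex in $\R^n$. We must then integrate $|F|^2$ over $M_-=\{x+iy\in M:\text{all }x_j\le0\}$.

In this region $F$ is the iterated Poisson integral of $y\mapsto F(iy)$. Its product nontangential maximal function $F^*$ satisfies $\|F^*\|_{L^2(\R^n)}\lesssim\|g\|$, by Plancherel's theorem. For $\epsilon\in\{\pm1\}^n$, put $\rho_\epsilon(x+iy)=(y_j+\epsilon_jx_j)_j$. Then $|F|\le F^*\circ\rho_\epsilon$ on $M_-$. Since
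\[
dz_j=\tfrac{1+i}2\,(dy_j+dx_j)+\tfrac{i-1}2\,(dy_j-dx_j),
\]
we have $|dz|\le\sum_\epsilon|\rho_\epsilon^*(dy_1\wedge\dots\wedge dy_n)|$ on $M$. Each $\rho_\epsilon|_M$ is either bijective or has zero Jacobian. Therefore $\int_{M_-}|F|^2|dz|\le2^n\|F^*\|^2$.
\end{proof}

\begin{lemma}\label{le:sample}
Let $\Gamma$ be a $\delta$-separated set within distance $R$ of a totally real affine $n$-plane $M$. Then
\[
\sum_{\gamma\in\Gamma}e^{-2\psi(\gamma)}\sup_{|z-\gamma|\le1}\big(|F(z)|^2+|\nabla F(z)|^2\big)\le C\|F\|_\psi^2,
\]
where $C$ depends only on $\delta$, $R$, the direction of $M$ and the Lipschitz constant of $\psi$. In particular $|F|\lesssim\|F\|_\psi e^\psi$, and $B_\psi$ is complete.
\end{lemma}

\begin{proof}
By the Cauchy estimates, the sum is at most a constant times the volume integral of $|F|^2e^{-2\psi}$ over the $(R+2)$-neighborhood of $M$. This neighborhood is foliated by a bounded family of translates of $M$.
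\end{proof}

\section{Proof of Theorem~\ref{th:leray}}\label{se:leray}

By Proposition~\ref{pr:weil}, $\mu_\Om\le\sum_J\one_{\overline\Om}\,\mu_J$. Since $\Om\subset\Om_I$, Lemma~\ref{le:carleson} shows that the identity map on polynomials extends to a bounded restriction operator
\begin{equation}\label{eq:iota}
\iota_I:\HH^p(\Om_I)\to\HH^p(\Om).
\end{equation}
On a bounded planar convex domain, the Cauchy integral is a bounded projection from $L^p$ onto the Smirnov class \cite{CMM}, and polynomials are dense in this class. Applying this in each variable, we see that $\mathcal C_I$ is a bounded projection of $L^p(\mu_I)$ onto $\HH^p(\Om_I)$. Here elements of $\HH^p(\Om_I)$ are identified with their Cauchy integrals. By \eqref{eq:max} with $a=0$ and the density of polynomials,
\begin{equation}\label{eq:dilate}
g(r\,\cdot)\to g\quad\text{in }\HH^p(\Om_I)\text{ as }r\uparrow1,\qquad g\in\HH^p(\Om_I).
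\end{equation}

Let $f\in L^p(\mu_\Om)$ and $g_I=\mathcal C_I(\theta_If)$. Since $\theta_I^p\mu_I\le\mu_\Om$,
\begin{equation}\label{eq:gI}
\|g_I\|_{\HH^p(\Om_I)}\lesssim\|f\|_{L^p(\mu_\Om)} .
\end{equation}
By Proposition~\ref{pr:weil}, $(\Le f)(r\,\cdot)=\sum_Ig_I(r\,\cdot)$. By \eqref{eq:iota} and \eqref{eq:dilate}, this converges in $L^p(\mu_\Om)$ to $\Le_bf=\sum_I\iota_Ig_I$. The operator $\Le_b$ is bounded, takes values in $\HH^p(\Om)$, and fixes polynomials by Lemma~\ref{le:measure}(c). It is thus a projection onto $\HH^p(\Om)$. Taking $f\in\HH^p(\Om)$ gives the asserted decomposition. \qed

\section{Proofs of Theorem~\ref{th:polytope} and Theorem~\ref{th:main}}\label{se:PW}

\subsection{Proof of Theorem~\ref{th:polytope}}
If $F=\LL f$, then $F$ is a sum of integrals over essential faces $E$, and $H_E\le H_\Om$. Lemma~\ref{le:PP} gives $\|F\|_{H_\Om}\lesssim\|f\|$, so (i) implies (iii). If (iii) holds, then $F$ has exponential type by Lemma~\ref{le:sample}, and $\|F\|_{L^2(\omega_\Om)}\lesssim\|F\|_{H_\Om}$ by \eqref{eq:norm}. So (iii) implies (ii).

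Assume (ii). Since $F$ has exponential type, $F(z)=T(e_z)$ for some compactly supported complex measure $T$ on $\Cn$. Let $g$ be a polynomial. As in \cite{Be,Li}, we write the Leray kernel as a Laplace integral. For small $r>0$ and $x\in\operatorname{supp}T$, Lemma~\ref{le:measure}(c) gives
\[
g(rx)=\frac1{(n-1)!}\int_0^\infty\!\!\int g(\zeta)\,e^{-t\pr w{\zeta-rx}}\,t^{n-1}\,d\lambda_\Om\,dt .
\]
Apply $T$, replace $t$ by $t/r$, and use \eqref{eq:fan}. This yields
\begin{equation}\label{eq:pairing}
T(g(r\,\cdot))=\frac{r^{-n}}{(n-1)!}\sum_Ec_E\int_Eg(\zeta)\int_{N(E)}F(z)\,e^{-\pr z\zeta/r}\,d\sigma_{N(E)}(z)\,d\sigma_E(\zeta).
\end{equation}
On $E\times N(E)$ we have $\re\pr z\zeta=H_\Om(z)\approx|z|$, and $Fe^{-H_\Om}\in L^2(\sigma_{N(E)})$ by \eqref{eq:norm}. Hence the right side is holomorphic in $r$ near each point of $(0,1)$. The left side is a polynomial in $r$. So \eqref{eq:pairing} holds for all $r\in(0,1)$.

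The form $\im\pr z\zeta$ pairs the direction spaces of $N(E)$ and $E$ nondegenerately. The inner integral is therefore the Fourier transform of a function of modulus $|F|e^{-H_\Om/r}\le|F|e^{-H_\Om}$. By Plancherel's theorem,
\[
|T(g(r\,\cdot))|\lesssim\|g\|_{L^2(\mu_\Om)}\|F\|_{L^2(\omega_\Om)},\qquad \tfrac12\le r<1 .
\]
Letting $r\uparrow1$, we find that $T$ extends from the polynomials to a functional on $\HH^2(\Om)$ of norm $\lesssim\|F\|_{L^2(\omega_\Om)}$. By Taylor expansion, its value at $e_z$ is $F(z)$. This proves (i). \qed

\subsection{Proof of Theorem~\ref{th:main}}
We begin with the polycylinders. By Proposition~\ref{pr:weil}, $\HH^2(\Om_I)$ is the Hilbert tensor product of the spaces $\HH^2(D_i)$. By Theorem~\ref{th:LY}, its Laplace transform is an isomorphism onto the closed subspace $\bigotimes_iA^2(\omega_{D_i})$ of $L^2(\omega_{\Om_I})$. This subspace consists of the functions which, in each variable $z_i$, lie in $A^2(\omega_{D_i})$ for almost every value of the other variables. By Fubini's theorem, every $F\in A^2(\omega_{\Om_I})$ has this property, and so agrees almost everywhere with a Laplace transform. The two entire functions agree everywhere, because the $\omega_{D_i}$ have no atoms. Thus the theorem holds for each $\Om_I$.

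Now let $T$ be a bounded functional on $\HH^2(\Om)$ and $F(z)=T(e_z)$. Each $T\circ\iota_I$ is bounded on $\HH^2(\Om_I)$. Hence $F\in A^2(\omega_{\Om_I})$, with norm $\lesssim\|T\|$.

Conversely, let $F\in A^2(\sum_I\omega_{\Om_I})$. For each $I$ there is a functional $S_I$ on $\HH^2(\Om_I)$ with $S_I(e_z)=F(z)$ and $\|S_I\|\lesssim\|F\|$. Differentiation at $z=0$ shows that all the $S_I$ restrict to the same functional $T$ on polynomials. Given a polynomial $g$, put $g_I=\mathcal C_I(\theta_Ig)$, so that $g=\sum_Ig_I$ on $\Om$. The function
\[
r\mapsto T(g(r\,\cdot))-\sum_IS_I(g_I(r\,\cdot))
\]
is holomorphic near $[0,1)$. It vanishes for small $r$, since the Taylor series of $g_I(r\,\cdot)$ then converges uniformly on $\overline{\Om_I}$. It therefore vanishes on $[0,1)$. By \eqref{eq:dilate} and \eqref{eq:gI},
\[
|T(g)|=\Big|\sum_IS_I(g_I)\Big|\lesssim\|F\|\,\|g\|_{L^2(\mu_\Om)} .
\]
So $T$ extends to $\HH^2(\Om)$ with $\|T\|\lesssim\|F\|$, and $T(e_z)=F(z)$. \qed

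\section{Proof of Theorem~\ref{th:basis}}\label{se:basis}

We remove the summands in \eqref{eq:sum} one at a time. The scheme of restricting to the zeros of a sine-type function, dividing by it, and perturbing the remaining nodes is taken from \cite{DL}. In the complex setting, the weights induced on the different zero hyperplanes are not translates of one another. We therefore carry a family of inhomogeneous weights through the induction, with uniform constants.

\subsection{One polygon}
Let $Q$ be a polygon with vertices $q_1,q_2,\dots$, and let $h=H_Q$. Let $R_Q$ be the union of the real lines through $0$ on which $\re(u(q_l-q_{l'}))=0$ for some side $[q_l,q_{l'}]$. The following lemma is essentially contained in \cite{LL}.

\begin{lemma}\label{le:sine}
There is a function $s(u)=\sum_lb_le^{q_lu}$ whose zeros $a_k$ are simple, separated, and within bounded distance of $R_Q$, such that
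\begin{equation}\label{eq:sine}
|s(u)|\approx\min\{1,\operatorname{dist}(u,\{a_k\})\}\,e^{h(u)} .
\end{equation}
Moreover, there are $\phi_k\in L^2(bQ)$ with $\|\sum x_k\phi_k\|^2\lesssim\sum|x_k|^2$ and
\[
s_k(u):=\frac{e^{h(a_k)}\,s(u)}{s'(a_k)(u-a_k)}=\int_{bQ}\phi_k(q)e^{qu}\,|dq| .
\]
\end{lemma}

\begin{proof}
Take $b_l=1$ for $l\ge2$, and let $-b_1\neq0$ be a regular value of $\sum_{l\ge2}e^{(q_l-q_1)u}$. Then all zeros are simple. Far from the normal rays of the sides, one term of $s$ dominates the others. Far out in a half-strip around the normal ray of $[q_l,q_{l'}]$, the function $s(u)e^{-q_lu}$ differs by $o(1)$ from the periodic function $b_l+b_{l'}e^{(q_{l'}-q_l)u}$. Rouch\'e's theorem now gives the first assertion. In particular, $|s'(a_k)|\approx e^{h(a_k)}$.

Let $a$ be a zero, and let $q_*$ be a vertex maximizing $\re(aq)$. Since $\sum b_le^{q_la}=0$,
\[
\frac{s(u)}{u-a}=\sum_lb_l\int_{q_*}^{q_l}e^{(q_l-q)a}\,e^{qu}\,dq .
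\]
Integrate along arcs of $bQ$ on which $\re(aq)$ is nonincreasing. On each side $J$, the resulting density is a bounded constant times $e^{-aq-H_J(-a)}$. As $a$ runs over the zeros, these functions form a Bessel sequence in $L^2(J)$, by Lemmas~\ref{le:PP} and~\ref{le:sample} with $n=1$.
\end{proof}

\subsection{The induction}
Fix $n,m\ge0$, vectors $v_1,\dots,v_m\in\Cn$ and polygons $Q_1,\dots,Q_m$. For $c\in\C^m$, put
\[
u_j(z)=\pr{v_j}z+c_j,\qquad\psi(z)=\sum_{j=1}^mH_{Q_j}(u_j(z)).
\]
\emph{All constants in this subsection are independent of $c$.} Call an index set $I$ a \emph{base} if $(v_i)_{i\in I}$ is a basis of $\Cn$. Let
\[
X=\bigcup_{I\text{ base}}\{z:u_i(z)\in R_{Q_i}\text{ for }i\in I\}.
\]
This is a finite union of totally real $n$-planes, whose directions do not depend on $c$. For a base $I$, let $\Sigma_I=\prod_{i\in I}bQ_i\times\prod_{j\notin I}\{\text{vertices of }Q_j\}$, equipped with the product of arc length and counting measures. Consider representations
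\begin{equation}\label{eq:rep}
F(z)=\sum_{I\text{ base}}\int_{\Sigma_I}g_I(q)\exp\Big(\sum_jq_ju_j(z)\Big),\qquad g_I\in L^2(\Sigma_I).
\end{equation}
Let $[F]$ be the infimum of $(\sum\|g_I\|^2)^{1/2}$ over all of them, with $[F]=\infty$ if there is none. Lemma~\ref{le:PP}, applied in the coordinates $(u_i)_{i\in I}$ to products of sides, gives
\begin{equation}\label{eq:repbound}
\|F\|_\psi\lesssim[F].
\end{equation}

\begin{proposition}\label{pr:induction}
There are $C,\delta>0$ such that, for every $c$, some $\delta$-separated set $\Gamma$ within distance $C$ of $X$ has the following properties.
\begin{enumerate}
\item[(U)] If $F\in B_\psi$ vanishes on $\Gamma$, then $F=0$.
\item[(I)] For each $x\in\ell^2(\Gamma)$ there is $F$ with $[F]\le C\|x\|$ and $F(\gamma)=x_\gamma e^{\psi(\gamma)}$ for all $\gamma\in\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that the $v_j$ do not span $\Cn$. Then $\psi$ is constant along some complex direction, and so is every $F\in B_\psi$, by Liouville's theorem. Integrating over totally real planes that contain a real line in this direction, we get $F=0$. So $\Gamma=\emptyset$ will do. If $m=n=0$, take $\Gamma$ to be the single point of $\C^0$.

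We now induct on $m$, for all $n$ at once. Let $\psi'$ be the sum of the first $m-1$ terms of $\psi$. If $v_m=0$, use the set given by $\psi'$, and multiply the interpolating functions by $e^{qc_m}$, where $q$ is a vertex of $Q_m$ maximizing $\re(qc_m)$.

Assume $v_m\ne0$, and fix $e$ with $\pr{v_m}e=1$. Apply Lemma~\ref{le:sine} to $Q_m$, and put $S=s\circ u_m$ and $Y_k=\{u_m=a_k\}$.

\smallskip
\emph{The nodes.} Each $Y_k$ is a translate of the fixed space $\{\pr{v_m}\cdot=0\}\cong\C^{n-1}$. On $Y_k$, the functions $u_1,\dots,u_{m-1}$ have linear parts independent of $k$. A set $I'$ is a base for these linear parts exactly when $I'\cup\{m\}$ is a base. By induction, there are sets $\Gamma_k\subset Y_k$ adapted to $\psi'|_{Y_k}$, with constants independent of $k$.

Again by induction, there is a set $\Gamma'\subset\Cn$ adapted to $\psi'$. By (U), (I), \eqref{eq:repbound} and Lemma~\ref{le:sample}, the map $F\mapsto(F(\gamma)e^{-\psi'(\gamma)})$ is an isomorphism $B_{\psi'}\to\ell^2(\Gamma')$ with uniform bounds, and $[F]\lesssim\|F\|_{\psi'}$ on $B_{\psi'}$. Move each $\gamma\in\Gamma'$ to a point $\gamma+\tau e$, $|\tau|\le2\varepsilon$, at which $\operatorname{dist}(u_m,\{a_k\})\ge\varepsilon$. By Lemma~\ref{le:sample}, this changes the isomorphism by $O(\varepsilon)$ in operator norm. For a small $\varepsilon$ independent of $c$, the new set $\Gamma''$ therefore still satisfies (U) and (I) for $\psi'$. Put
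\[
\Gamma=\Gamma''\cup\bigcup_k\Gamma_k .
\]
This set is uniformly separated. It lies within bounded distance of $X$, because the $a_k$ lie within bounded distance of $R_{Q_m}$.

\smallskip
\emph{Proof of (U).} Let $F\in B_\psi$ vanish on $\Gamma$, and put
\[
A(z)=\int_{|\tau|<1}\big(|F|^2e^{-2\psi}\big)(z+\tau e)\,d\re\tau\,d\im\tau .
\]
By subharmonicity, $|F|^2e^{-2\psi}\lesssim A$. If $M'\subset Y_k$ is a real $(n-1)$-plane, the integral of $A$ over $M'$ is controlled by the integrals of $|F|^2e^{-2\psi}$ over the $n$-planes $M'+\R e+iye$, $|y|<1$. Hence $F|_{Y_k}\in B_{\psi'|_{Y_k}}$, and (U) for $\Gamma_k$ shows that $F$ vanishes on $Y_k$. Thus $F/S$ is entire.

Since the $a_k$ are separated, for any $z$ at least half of the radii in $(0,1)$, in measure, give circles about $u_m(z)$ that stay a fixed distance from all the $a_k$. The mean value inequality on these circles and \eqref{eq:sine} give $|F/S|^2e^{-2\psi'}\lesssim A$. So $F/S\in B_{\psi'}$. This function vanishes on $\Gamma''$, and hence identically.

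\smallskip
\emph{Proof of (I).} Let $x\in\ell^2(\Gamma)$. On $Y_k$, choose $F_k$ with $F_k(\gamma)=x_\gamma e^{\psi'(\gamma)}$ for $\gamma\in\Gamma_k$, represented as in \eqref{eq:rep} by densities $g_{I',k}$ with
\[
\sum_{I',k}\|g_{I',k}\|^2\lesssim\|x\|^2 .
\]
The same formula extends $F_k$ to all of $\Cn$. The function $G=\sum_kF_k\cdot(s_k\circ u_m)$ has a representation \eqref{eq:rep} with densities $\sum_kg_{I',k}\otimes\phi_k$ on $\Sigma_{I'\cup\{m\}}$. By Lemma~\ref{le:sine}, these series converge in $L^2$ and $[G]\lesssim\|x\|$. Since $s_k(a_l)=\delta_{kl}e^{H_{Q_m}(a_k)}$, the function $G$ takes the required values on every $\Gamma_k$.

On $\Gamma''$ we have $|S|\approx e^{\psi-\psi'}$. By \eqref{eq:repbound}, Lemma~\ref{le:sample} and (I) for $\Gamma''$, there is $G'$ with $[G']\lesssim\|x\|$, relative to $\psi'$, such that
\[
G'(\gamma)=\frac{x_\gamma e^{\psi(\gamma)}-G(\gamma)}{S(\gamma)},\qquad\gamma\in\Gamma''.
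\]
As $S$ is a fixed combination of the functions $e^{qu_m}$, with $q$ a vertex of $Q_m$, we have $[SG']\lesssim\|x\|$. The function $F=G+SG'$ is the desired interpolant.
\end{proof}

To finish the proof of Theorem~\ref{th:basis}, take $c=0$, so that $\psi=H_\Om$. By Theorem~\ref{th:polytope}, Lemma~\ref{le:sample} and Proposition~\ref{pr:induction}, the map $f\mapsto(e^{-H_\Om(\gamma)}\LL f(\gamma))_{\gamma\in\Gamma}$ is a bounded bijection of $\HH^2(\Om)$ onto $\ell^2(\Gamma)$. This says that $\{e^{-H_\Om(\gamma)}e_\gamma\}$ is a Riesz basis. \qed

\section{Proof of Theorem~\ref{th:negative}}\label{se:negative}

We first transfer the basis to a single face, and then compare opposite facets of that face by means of a trace.

\subsection{Localization to a face}

\begin{lemma}\label{le:local}
Suppose $\HH^2(\Om)$ has an exponential basis, and let $E$ be an essential face. Identify $E$ affinely with a polytope in $\R^n$. Then $L^2(E)$ has a Riesz basis $\{e_\gamma\}_{\gamma\in\Gamma}$, where $\Gamma\subset\Cn$ is separated and $\re\Gamma$ is bounded.
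\end{lemma}

\begin{proof}
Write $H=H_\Om$ and $k_z=e^{-H(z)}e_z$, and let $\{k_z\}_{z\in\Gamma_0}$ be the basis. The map $z\mapsto k_z$ is Lipschitz, so $\Gamma_0$ is separated. Fix $\xi$ in the relative interior of $N(E)$. Then $|k_{t\xi}|=1$ on $E$, and $k_{t\xi}\to0$ boundedly on $\overline\Om\setminus E$ as $t\to\infty$. Also
\begin{equation}\label{eq:H}
H(t\xi+\gamma)\ge tH(\xi)+H_E(\gamma),
\end{equation}
with equality when $\gamma$ lies in a given bounded set and $t$ is large.

Let $t\to\infty$ along a sequence for which $\Gamma_0-t\xi$ converges locally to a separated set $\Gamma$. By dominated convergence, the Riesz inequalities for finite sums pass to the system $\{e^{-H_E(\gamma)}e_\gamma\}_{\gamma\in\Gamma}$ in $L^2(E,\mu_\Om)$.

It remains to prove completeness. Let $u$ be smooth with compact support in the relative interior of $E$, extended by $0$. For a polynomial $g$ we have $\|k_{t\xi}(u-g)\|_{L^2(\mu_\Om)}\to\|u-g\|_{L^2(E,\mu_\Om)}$. Polynomials are dense in $L^2(E)$, so the distance from $k_{t\xi}u$ to $\HH^2(\Om)$ tends to $0$. Hence
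\[
\liminf_t\sum_{z\in\Gamma_0}|(k_z,k_{t\xi}u)|^2\gtrsim\|u\|^2 .
\]
For $z=t\xi+\gamma$, \eqref{eq:H} bounds $|(k_z,k_{t\xi}u)|$ by $e^{-H_E(\gamma)}|(e_\gamma,u)|$. Integration by parts shows that this is $O((1+|\gamma|)^{-N})$ for every $N$. We may thus pass to the limit and obtain
\[
\sum_{\gamma\in\Gamma}e^{-2H_E(\gamma)}|(e_\gamma,u)|^2\gtrsim\|u\|^2 .
\]
By density and the upper Riesz bound, this holds for all $u\in L^2(E)$. So the limit system is a Riesz basis.

Finally, move $E$ into $\R^n$ by a complex affine map. The norm of $e^{-H_E(\gamma)}e_\gamma$ tends to $0$ as $|\re\gamma|\to\infty$. Hence $\re\Gamma$ is bounded, and the normalizing factors may be dropped.
\end{proof}

\subsection{Comparison of opposite facets}

\begin{proposition}\label{pr:symmetric}
A convex polytope $E\subset\R^n$, $n\geq 2$, with a Riesz basis as in Lemma~\ref{le:local} is centrally symmetric.
\end{proposition}

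\begin{proof}
After an affine change of variables, $E\subset(-\frac14,\frac14)^n$. We work in $L^2(\R^n/\mathbb Z^n)$, and write $U_y$ for translation by $y$.

\smallskip
\emph{Step 1: a trace.} We use a standard finite section construction; compare \cite{Ar}. Let $\Pi_R$ be the projection onto the frequencies $k\in[-R,R]^n$, and let $d_R$ be its rank. The bounded operators $X$ with $\|[X,\Pi_R]\|_{HS}^2=o(d_R)$ form a unital $C^*$-algebra $\mathfrak A$. Along a free ultrafilter, put
\[
\tau(X)=\lim_R d_R^{-1}\operatorname{tr}(\Pi_RX\Pi_R),\qquad\|X\|_2^2=\tau(X^*X).
\]
For $X,Y\in\mathfrak A$ we have $\operatorname{tr}(\Pi_RX(1-\Pi_R)Y\Pi_R)=o(d_R)$, so $\tau$ is a tracial state. A bounded operator belongs to $\mathfrak A$ if its Fourier matrix satisfies $|X(k,l)|\le b(k-l)$ for some $b\in\ell^2$. In particular, $\mathfrak A$ contains the translations and all bounded multiplication operators. Also $\tau(\one_A)=|A|$.

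\smallskip
\emph{Step 2: extended translations.} Let $\chi$ be a smooth cutoff, equal to $1$ on $E$ and supported in $(-\frac12,\frac12)^n$. For $|y|\le1$, set
\[
S_y=\sum_{\gamma\in\Gamma}e^{-\pr\gamma y}\,(\,\cdot\,,\chi e_\gamma)\,\chi e_\gamma .
\]
The Fourier coefficients of $\chi e_\gamma$ are $O((1+|2\pi k-\im\gamma|)^{-N})$ for every $N$. Since $\Gamma$ is separated and has bounded real parts,
\begin{equation}\label{eq:band}
|S_y(k,l)|\le C_N(1+|k-l|)^{-N}.
\end{equation}
Let $P=\one_E$. The operator $W=PS_0P+1-P$ is positive and invertible, since $PS_0P$ is the frame operator of the basis. Define
\[
V_y=PS_yPW^{-1}+1-P\in\mathfrak A .
\]
Then $V_y(Pe_\gamma)=e^{-\pr\gamma y}Pe_\gamma$. Hence the $V_y$ are uniformly bounded, $V_y^{-1}=V_{-y}$, and for $u\in L^2(E)$,
\begin{equation}\label{eq:translate}
(V_yu)(x)=u(x-y)\quad\text{for a.e. }x\in E\cap(E+y).
\end{equation}

Let $Z$ be a facet of $E$ with outer unit normal $\nu$. Let $Z'$ be the facet with outer normal $-\nu$, or the empty set if there is none. For small $t>0$, let $A_t$ and $A_t'$ be the sets of points of $E$ within distance $t$ of the hyperplanes of $Z$ and $Z'$, respectively. Then
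\[
|A_t|=t|Z|+o(t),\qquad|A'_t|=t|Z'|+o(t).
\]
Let $L^1,\dots,L^r$ be the hyperplanes of the remaining facets, and let $L^j_\delta$ be the set of points of $E$ within distance $\delta$ of $L^j$. By \eqref{eq:translate}, $V_{t\nu}$ maps $L^2(A_t)$ into the functions supported in
\begin{equation}\label{eq:support}
E\setminus(E+t\nu)\subset A_t'\cup L^1_t\cup\dots\cup L^r_t .
\end{equation}

\smallskip
\emph{Step 3: the remaining facets are negligible.} For a bounded family $X=(X_t)$ in $\mathfrak A$, put
\[
\mathfrak n(X)=\limsup_{t\to0}\,t^{-1/2}\|X_t\one_{A_t}\|_2 .
\]
This is a finite seminorm, and $\mathfrak n(YX)\le\sup_t\|Y_t\|\,\mathfrak n(X)$. Call $X$ \emph{regular} if $\sup_t\|U_yX_tU_{-y}-X_t\|\to0$ as $y\to0$ with $y\perp\nu$. Regular families form an algebra, which contains $S_0$ and $(S_{t\nu})$ by \eqref{eq:band}. Call a bounded family \emph{admissible} if it is an $\mathfrak n$-limit of regular ones. We claim that, for admissible $X$ and $L=L^j$,
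\begin{equation}\label{eq:claim}
\mathfrak n(\one_{L_\delta}X)\to0\quad\text{as }\delta\to0 .
\end{equation}

It suffices to treat regular $X$. Since $L$ is not parallel to $Z$, there are arbitrarily small $y\perp\nu$ transversal to $L$. Fix such a $y$ and an integer $N$, and put $y_i=iy/N$, $1\le i\le N$. The slices of $A_t$ orthogonal to $\nu$ are convex, so $|A_t\triangle(A_t+y_i)|\lesssim|y|t$. Conjugating by $U_{y_i}$ and using regularity, we get
\[
\|\one_{L_\delta}X_t\one_{A_t}\|_2\le\|\one_{L_\delta+y_i}X_t\one_{A_t}\|_2+\eta(y)\sqrt t,
\]
where $\eta(y)\to0$ as $y\to0$. For small $\delta$ the sets $L_\delta+y_i$ are disjoint. The squares of the $N$ norms on the right then have sum $O(t)$. Choosing the smallest of them gives $\mathfrak n(\one_{L_\delta}X)\le CN^{-1/2}+\eta(y)$, which proves \eqref{eq:claim}.

Next, $PX$ is admissible whenever $X$ is. Indeed, $P$ is a product of indicators of half-spaces. Replace those bounded by $L^1,\dots,L^r$ with Lipschitz cutoffs that vanish outside the half-space and equal $1$ at depth at least $\delta$. The resulting multiplier $P_\delta$ is regular, and $\mathfrak n((P-P_\delta)X)\to0$ by \eqref{eq:claim}. Left multiplication by a regular family also preserves admissibility. Since $W^{-1}$ is a norm limit of polynomials in $W$, the family $(V_{t\nu})$ is admissible. By \eqref{eq:support} and \eqref{eq:claim},
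\begin{equation}\label{eq:small}
\|(1-\one_{A_t'})V_{t\nu}\one_{A_t}\|_2^2=o(t).
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Let $q=V_{t\nu}^{-1}\one_{A_t'}V_{t\nu}$, an idempotent in $\mathfrak A$. The orthogonal projection $p$ onto its range also lies in the $C^*$-algebra $\mathfrak A$. Since $pq=q$ and $qp=p$, we have $\tau(p)=\tau(q)=|A_t'|$ and $1-p=(1-p)(1-q)$. By \eqref{eq:small},
\[
|A_t|=\|p\one_{A_t}\|_2^2+\|(1-p)\one_{A_t}\|_2^2\le|A_t'|+o(t).
\]
Thus $|Z|\le|Z'|$. In particular $Z'$ is nonempty, and exchanging roles gives $|Z|=|Z'|$. So $E$ and $-E$ have the same surface area measure. By Minkowski's uniqueness theorem \cite{Sc}, they are translates of each other.
\end{proof}

\subsection{End of the proof}
Lemma~\ref{le:local} and Proposition~\ref{pr:symmetric} prove the first assertion of Theorem~\ref{th:negative}. In view of Theorem~\ref{th:basis}, it remains to derive \eqref{eq:sum} from the symmetry of the essential faces.

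If $n=2$, we know that all totally real $2$-faces are centrally symmetric. The same holds when $\Om$ is in general position, by McMullen's theorem \cite{Mc}: if all $j$-faces of a $d$-polytope are centrally symmetric for some $2\le j\le d-2$, then so are all its faces. Here $j=n$ and $d=2n$. In both cases, then, every $2$-face is centrally symmetric or parallel to a complex line.

Fix a vertex $p_0$. Let $\ell$ run over the complex lines through $0$ that contain the direction of an edge. For a vertex $p$, choose an edge path from $p_0$ to $p$, and let $p_\ell$ be the sum of those steps that lie in $\ell$. The corresponding sum around any $2$-face is zero. The $2$-skeleton is simply connected, so $p_\ell$ does not depend on the path. Let $K_\ell\subset\ell$ be the convex hull of the points $p_\ell$, and note that $p=p_0+\sum_\ell p_\ell$.

Suppose a generic real linear functional attains its maximum on $\overline\Om$ at the vertex $p$. Every other vertex is joined to $p$ by an edge path along which the functional increases. Hence its maximum on $K_\ell$ is attained at $p_\ell$. It follows that $\overline\Om$ and $p_0+\sum_\ell K_\ell$ have the same support function. The lines $\ell$ span $\Cn$, so $p_0$ can be absorbed into the $K_\ell$. This is \eqref{eq:sum}. \qed

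\end{document}
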